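\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corintro}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\No}{\mathbf{No}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ex}{\mathrm e}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\td}{\operatorname{td}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Exponential fields resembling the surreals of countable length}
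\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ZFC does not decide whether the surreal numbers of countable length form the only $\eta_1$-ordered elementary extension of the real exponential field that is an increasing union of short exponential subfields containing $\R$. This settles a question of Aschenbrenner and Pynn-Coates. Our construction also gives, consistently, a real closed field with the same ordered additive and multiplicative groups as these surreals but not isomorphic to them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Hausdorff \cite{Ha} introduced the {\it $\eta_1$-ordered sets\/}: those in which there is an element strictly between any two countable subsets $A<B$. He proved that any two of cardinality $\aleph_1$ are isomorphic, and Erd\H{o}s, Gillman, and Henriksen \cite{EGH} did the same for real closed fields. Every $\eta_1$-ordered set has cardinality at least $\fc=2^{\aleph_0}$, so these theorems are empty when the Continuum Hypothesis (CH) fails.

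\medskip\noindent
Esterle found a substitute for the cardinality assumption. An ordered set is {\it short\/} if neither $\omega_1$ nor its reverse embeds into it. An ordered set (abelian group, field) is {\it moderate\/} if it is the union of an increasing chain of short subsets (subgroups, subfields). This is the terminology of \cite{AP}; in \cite{DW} one says $\beta_1$ for ``moderate''. Esterle proved in ZFC:
\begin{itemize}
\item[(E1)] any two moderate divisible $\eta_1$-ordered abelian groups are isomorphic \cite[Theorem~1.48]{DW};
\item[(E2)] up to isomorphism over $\R$, just one real closed $\eta_1$-ordered field is an increasing union of short subfields containing $\R$ \cite[Corollary~2.33]{DW}.
\end{itemize}
In both cases the unique object is Conway's $\No(\omega_1)$, the surreal numbers of countable length.

\medskip\noindent
Gonshor's exponential function \cite{Go} makes $\No(\omega_1)$ an elementary extension of the real exponential field $\R_{\exp}$ \cite{DE}. Aschenbrenner and Pynn-Coates \cite{AP} recently extended (E2) to this structure, and also to $\No(\omega_1)$ as a differential field. Their result for the exponential is:
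\begin{itemize}
\item[(E3)] up to isomorphism over $\R$, $\No(\omega_1)$ is the only $\eta_1$-ordered elementary extension of $\R_{\exp}$ that is an increasing union of short elementary substructures containing $\R$.
\end{itemize}
They ask whether ``elementary substructures'' can be weakened here to ``ordered exponential subfields'', as the analogy with (E2) suggests \cite[Introduction]{AP}. We show that it cannot, under a hypothesis not much stronger than the failure of CH.

\medskip\noindent
Call a set of functions $\omega_1\to\{0,1\}$ {\it $\alpha$-separated\/} if its members have distinct restrictions to $\alpha$, and {\it separated\/} if it is $\alpha$-separated for some $\alpha<\omega_1$. Our hypothesis is:
\begin{itemize}
\item[$(\ast)$] {\it some set of at most $\fc$ functions $\omega_1\to\{0,1\}$ is not a union of $\aleph_1$ separated sets.}
\end{itemize}
It fails under CH. It holds if $\fc\geq\aleph_3$, if $\fc=2^{\aleph_1}$ (so under Martin's Axiom with $\neg$CH), and if $\fc=\aleph_2$ and $\omega_2$ is not Mahlo in $L$; see Proposition~\ref{prop:star}.

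\begin{theoremA}
Assume $(\ast)$. Then the exponential field $\No(\omega_1)$ has an elementary extension $K$ such that:
\begin{enumerate}
\item[\rm(i)] $\No(\omega_1)$ is dense in $K$, and $K$ is $\eta_1$;
\item[\rm(ii)] $K$ is the union of an increasing sequence $(K_\alpha)_{\alpha<\omega_1}$ of short real closed subfields, each containing $\R$ and closed under $\exp$ and $\log$;
\item[\rm(iii)] there is no embedding $K\to\No(\omega_1)$ of ordered exponential fields.
\end{enumerate}
\end{theoremA}

\noindent
The hypothesis of (E2) cannot be weakened in a similar way either, from subfields to subgroups:

\begin{theoremB}
Assume $(\ast)$. Then there is a real closed $\eta_1$-ordered field $K$, containing $\No(\omega_1)$ as a dense subfield, such that the ordered groups $(K,+)$ and $(K^>,\,\cdot\,)$ are moderate but the ordered field $K$ is not.
\end{theoremB}

\subsection*{Consequences}
Let (U) be the statement (E3) with ``ordered exponential subfields'' in place of ``elementary substructures''.

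\begin{corintro}\label{cor:indep}
{\rm(U)} follows from {\rm CH} and is false under $(\ast)$. Thus {\rm(U)} is independent of {\rm ZFC}. If {\rm(U)} holds and {\rm CH} fails, then $\fc=\aleph_2<2^{\aleph_1}$ and $\omega_2$ is Mahlo in $L$.
\end{corintro}

\noindent
Using (E1) and (E2) we can move our examples onto $\No(\omega_1)$ itself:

\begin{corintro}\label{cor:second}
Assume $(\ast)$.
\begin{enumerate}
\item[\rm(i)] The ordered field $\No(\omega_1)$ has an exponential function that makes it an elementary extension of $\R_{\exp}$ not isomorphic to Gonshor's.
\item[\rm(ii)] The ordered additive group $\No(\omega_1)$ has a multiplication that makes it a real closed field not isomorphic to Conway's, but with an isomorphic ordered group of positive elements.
\end{enumerate}
Both conclusions are false under {\rm CH}.
\end{corintro}

\subsection*{Synopsis of the proof}
The two theorems come from one construction, applied to two families of plane curves with parameters $u$, $v$:
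$$y\ =\ v+\ex^{ru}\quad\text{(Theorem A)},\qquad\qquad y\ =\ v+\frac{1}{u+r}\quad\text{(Theorem B)}.$$

\subsubsection*{One point on each curve}
To every function $\sigma$ in a set witnessing $(\ast)$ we assign a curve of the family, with generic parameters in the completion of $\No(\omega_1)$. The longer two functions agree, the closer their curves are. We obtain $K$ by adjoining to $\No(\omega_1)$ just one point $(r_\sigma,y_\sigma)$ from each curve. Any three points on a single curve satisfy a definable relation, so three of our points on nearby curves satisfy it up to a tiny nonzero error. By $(\ast)$, an increasing chain of elementary substructures with union $K$ has a member in which these errors get arbitrarily small. That member is not short. This is Section~\ref{sec:field}.

\subsubsection*{Hiding the relation}
We must then show that the three-point relation cannot be detected with fewer operations. For addition and multiplication separately, this reduces to the fact that a certain functional equation has only constant solutions (Sections~\ref{sec:fe} and~\ref{sec:groups}). In the exponential case we must allow arbitrary towers of algebraic operations, exponentials, and logarithms. Section~\ref{sec:exp} climbs such towers using Ax's theorem, with the functional equation as the first step.

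\subsection*{Previous work}
The closest earlier work is \cite{AP}, which also has an example of two short subfields whose sum is not short. The first open question in \cite[Chapter~12]{DW} is whether an ordered group must be moderate if its underlying ordered set is; see also \cite[Section~2]{AP}. Theorem~B refutes the analogue for fields under $(\ast)$, but says nothing about the question for groups.

Several of our tools are borrowed. Lemma~\ref{lem:ladder} adapts Stone's construction of metric spaces that are not $\sigma$-discrete \cite{St}, and Lemma~\ref{lem:many} follows Mycielski \cite{My}. Lemma~\ref{lem:one} uses Abel's method from web geometry \cite{PP}. The predimension formalism is due to Hrushovski \cite{Hr}, and was developed for exponential fields by Zilber \cite{Zi} and Kirby \cite{Ki}. Inductions along towers, showing that an implicitly defined quantity is not elementary, occur in \cite{Ro,Ch}.

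\subsection*{Notations and conventions}
The letters $\alpha$, $\beta$, $\xi$ denote countable ordinals. We write $2^\alpha$ for the set of functions $\alpha\to\{0,1\}$, likewise $2^{\omega_1}$, and $\sigma|\alpha$ for a restriction. For an ordered field $E$ we put $E^>=\{a\in E:a>0\}$. Elementary inclusion is denoted by $\preceq$, and ``definable'' allows parameters. A {\it box\/} is a product of nonempty open intervals.

\section{Preliminaries}\label{sec:prelim}

\noindent
{\it Throughout the paper $\cR$ is either the ordered field $\R$ \textup{(}the algebraic case\textup{)} or $\R_{\exp}$ \textup{(}the exponential case\textup{)}, and $T$ is its theory.} In both cases $T$ is o-minimal and model complete \cite{Wi}. Moreover, each function $\R^n\to\R$ definable in $\cR$ is analytic on a definable open set whose complement has dimension $<n$ \cite{DM}. In a model of $T$, definable closure $\dcl$ is a pregeometry, and its closed sets are the elementary substructures. ``Independent'' without qualification refers to this pregeometry.

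\subsection*{Standard parts}
Let $E\preceq N\models T$. For $a,b\in N$ write $a\approx_E b$ if $|a-b|<\epsilon$ for all $\epsilon\in E^>$, and extend this to tuples coordinatewise. Put
$$R_E\ :=\ \{a\in N:\ a\approx_E e\text{ for some }e\in E\},$$
and let $\st(a)$ be the unique such $e$. Then $R_E$ is a subring of $N$, and $\st\colon R_E\to E$ is an increasing ring morphism that is the identity on $E$. An element $a$ of $R_E$ is a unit iff $\st(a)\neq0$. Hence $\st$ is injective on every subfield of $N$ contained in $R_E$. If $E$ is short, then so is every subset of $R_E$ on which $\st$ is injective.

If an $E$-definable function $g$ is continuous at $a\in E^n$ and $a'\approx_E a$, then $g(a')\approx_E g(a)$. So in the exponential case $R_E$ contains the exponentials of its elements and the logarithms of its positive units, and $\st$ commutes with these operations.

\begin{lemma}\label{lem:generic}
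Let $C\preceq E$, let $a\in E^n$ be independent over $C$, and let $a'\approx_E a$. Then $a'$ has the same type over $C$ as $a$, and $g(a')\approx_E g(a)$ for every $C$-definable $g\colon N^n\to N$.
\end{lemma}
\begin{proof}
The tuple $a$ lies in no $C$-definable set of dimension $<n$. So $g$ is continuous at $a$, and each $C$-definable set containing $a$ contains a box around $a$ with corners in $E^n$. This box contains $a'$.
\end{proof}

\begin{lemma}\label{lem:rc}
If a subfield $F$ of $N$ is contained in $R_E$, then so is its real closure in $N$.
\end{lemma}
\begin{proof}
Let $z\in N$ be a zero of a monic $P\in F[Y]$, and let $\bar P\in E[Y]$ be obtained by applying $\st$ to the coefficients. Then $|z|$ is bounded by an element of $E$, so $\bar P(z)\approx_E0$. Over $E$, the polynomial $\bar P$ is a product of factors $Y-e$ and $(Y-e)^2+f^2$ with $f\neq0$. Some factor must be $\approx_E 0$ at $z$, and it can only be a linear one.
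\end{proof}

\subsection*{Surreal numbers}
Let $\No(\lambda)$ be the set of surreals of length $<\lambda$, and put $M:=\No(\omega_1)$. We use the following facts; see \cite{Go,DE} and \cite[Section~1]{AP}.
\begin{itemize}
\item[(S1)] $M$ is an $\eta_1$-ordered model of $T$, and $\cR\preceq\No(\lambda)\preceq M$ for every countable $\epsilon$-number $\lambda$.
\item[(S2)] If $\lambda<\omega_1$, then $\No(\lambda)$ is short, and is bounded in $M$ by the ordinal $\lambda$.
\item[(S3)] If $A<B$ are subsets of $\No(\lambda)$, then $A<z<B$ for some $z\in\No(\lambda+1)$.
\end{itemize}
Call $\No(\lambda)$ a {\it level\/} if $\lambda$ is a countable $\epsilon$-number. Any countably many levels are contained in a common level, and $M$ is the union of the levels.

\begin{lemma}\label{lem:limit}
Let $(E_\xi)_{\xi<\alpha}$ be an increasing sequence of levels contained in $\No(\lambda)$. Let $e_\xi\in E_\xi$ satisfy $e_\beta\approx_{E_\xi}e_\xi$ for $\xi<\beta<\alpha$. Then there is an $e\in\No(\lambda+1)$ with $e\approx_{E_\xi}e_\xi$ for all $\xi<\alpha$.
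\end{lemma}
\begin{proof}
Apply (S3) to the set of all $e_\xi-\epsilon$ and the set of all $e_\xi+\epsilon$, where $\xi<\alpha$ and $\epsilon\in E_\xi^>$.
\end{proof}

\begin{lemma}\label{lem:many}
For each level $E$ there is a larger level containing a family of $\fc$ elements $\approx_E0$ that is independent over $E$.
\end{lemma}
\begin{proof}
Over any level there are independent tuples of infinitesimals of any finite length: by (S2), choose each entry to be a nonzero infinitesimal over a level containing the earlier entries. So we can recursively choose levels $E=E_0\subseteq E_1\subseteq\cdots$ and elements $e_s\in E_{n+1}$, for $s\in 2^n$, such that $(e_s)_{s\in2^n}$ is independent over $E_n$, $e_\emptyset\approx_{E}0$, and $e_s\approx_{E_n}e_{s|(n-1)}$ for $n\geq1$.

By Lemma~\ref{lem:limit} there are $e_x$ ($x\in2^\omega$), all in one level, with $e_x\approx_{E_{n+1}}e_{x|n}$ for all $n$. Finitely many distinct $x$ have distinct restrictions to some $n$. Hence the $e_x$ are independent over $E$ by Lemma~\ref{lem:generic}.
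\end{proof}

\subsection*{The completion}
The next lemma is well known in substance.

\begin{lemma}\label{lem:compl}
There is an elementary extension $\widehat M$ of $M$ in which $M$ is dense and every Cauchy sequence $(a_\alpha)_{\alpha<\omega_1}$ from $M$ converges. Every field between $M$ and $\widehat M$ is $\eta_1$.
\end{lemma}
\begin{proof}
Let $N$ be an $\aleph_2$-saturated elementary extension of $M$, and $O$ the convex hull of $M$ in $N$. By \cite[Theorem~2.12]{DL} there is an $M'\subseteq O$ with $M\preceq M'\preceq N$ such that each element of $O$ is $\approx_M$ to an element of $M'$. The elements $1/\xi$ ($\xi>0$) are coinitial in $M^>$, and hence in $(M')^>$.

Given a Cauchy sequence, choose $\alpha(\xi)$ with $|a_\beta-a_{\alpha(\xi)}|<1/\xi$ for all $\beta\geq\alpha(\xi)$. Saturation gives $a\in O$ with $|a-a_{\alpha(\xi)}|\leq1/\xi$ for all $\xi>0$. The element of $M'$ that is $\approx_M a$ is then a limit of the sequence.

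Let $\widehat M$ be the topological closure of $M$ in $M'$. Each element of $\dcl(\widehat M)$ has the form $g(b)$, where $g$ is $M$-definable and $b$ is a tuple from $\widehat M$ independent over $M$. Since $g$ is continuous at $b$ and maps tuples from $M$ into $M$, we get $g(b)\in\widehat M$. Thus $\widehat M\preceq M'$.

Finally, let $A<B$ be countable subsets of $\widehat M$. Take $\epsilon\in M^>$ with $2\epsilon<b-a$ for all $a\in A$, $b\in B$. Choose a point of $M$ in each interval $(a,a+\epsilon)$ and each interval $(b-\epsilon,b)$. As $M$ is $\eta_1$, some element of $M$ lies above the former points and below the latter.
\end{proof}

\subsection*{Predimension}
{\it In this subsection we are in the exponential case, and $C\preceq N\models T$.} By a {\it space\/} we mean a $\Q$-linear subspace $X$ of $N$ that contains $C$ and has $\dim_\Q X/C<\infty$. Let $C(X,\ex^X)$ be the field generated by the elements of $X$ and their exponentials, and let $\td(X)$ be its transcendence degree over $C$. Let $d(X)$ be the $\dcl$-dimension of $X$ over $C$, and put
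$$\delta(X)\ :=\ \td(X)-\dim_\Q X/C.$$
The following facts are known; see \cite{Ki}. We recall why they hold.

\begin{prop}\label{prop:delta}
For spaces $X$, $X'$:
\begin{enumerate}
\item[\rm(i)] $\delta(X+X')+\delta(X\cap X')\leq\delta(X)+\delta(X')$;
\item[\rm(ii)] $\delta(X)\geq d(X)$;
\item[\rm(iii)] there is a space $X^*$ with $X\subseteq X^*\subseteq\dcl(X)$ and $\delta(X^*)=d(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) holds because transcendence degree is submodular and linear dimension is modular.

Take a $\dcl$-basis $x_1,\dots,x_d\in X$ over $C$. Partial differentiation of definable functions gives derivations $\partial/\partial x_i$ of $\dcl(X)$ that respect $\exp$ and have common constant field $C$. Their Jacobian matrix on a basis of $X/C$ has rank $d$. So (ii) is Ax's theorem \cite[Theorem~3]{Ax}.

For (iii), start with $X_0:=C+\Q x_1+\cdots+\Q x_d$, for which $\delta(X_0)\leq d$. By \cite{Wi} (see \cite[Theorem~4.2]{JW}), each element of $\dcl(X_0)$ is a coordinate of a nonsingular solution $w=(w_1,\dots,w_k)$ of a system of $k$ equations $P_i(w,\ex^w)=0$, with $P_i$ polynomials over $F:=C(X_0,\ex^{X_0})$. Such a solution is isolated, so its coordinates lie in $\dcl(X_0)$. By nonsingularity, the forms $\ex^{-w_i}d\ex^{w_i}-dw_i$ span the K\"ahler differentials of $F(w,\ex^w)$ over $F$. These forms satisfy every $\Q$-linear relation that the $w_i$ satisfy modulo $X_0$. Hence $\delta(X_0+\sum_i\Q w_i)\leq\delta(X_0)$. Finitely many such steps give a space $X^*\supseteq X$ in $\dcl(X)$ with $\delta(X^*)\leq d$, and (ii) gives equality.
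\end{proof}

\section{Separated Sets}\label{sec:sep}

\noindent
Here we verify $(\ast)$ in the cases listed in the introduction.

\begin{lemma}\label{lem:baire}
The set $2^{\omega_1}$ is not a union of $\aleph_1$ separated sets.
\end{lemma}
\begin{proof}
Let $\cB_\xi$ be $\alpha_\xi$-separated, for $\xi<\omega_1$. We build a function on $\omega_1$ by initial segments. At stage $\xi$, extend the segment built so far to a countable length $\geq\alpha_\xi$. At most one member of $\cB_\xi$ extends the result, and we avoid it by adding one more value. The final function lies in no $\cB_\xi$.
\end{proof}

\noindent
For a regular cardinal $\kappa>\aleph_1$, consider the following condition.
\begin{itemize}
\item[$(\mathrm A_\kappa)$] There are sets $a_\nu$ ($\nu<\kappa$) and a stationary $\Sigma\subseteq\kappa$ such that each $\gamma\in\Sigma$ has a cofinal subset of order type $\omega_1$ all of whose proper initial segments are among the $a_\nu$ with $\nu<\gamma$.
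\end{itemize}
This says that Shelah's approachability ideal on $\kappa$ contains a stationary set of ordinals of cofinality $\omega_1$. Shelah proved $(\mathrm A_{\omega_3})$ in ZFC \cite[Lemma~4.4]{Sh}. Condition $(\mathrm A_{\omega_2})$ follows from $\square_{\omega_1}$, which holds unless $\omega_2$ is Mahlo in $L$ \cite{Je}. See \cite{Ei} for an exposition of approachability.

\begin{lemma}\label{lem:ladder}
If $\kappa\leq\fc$ and $(\mathrm A_\kappa)$ holds, then so does $(\ast)$.
\end{lemma}
\begin{proof}
For $\gamma\in\Sigma$ let $h_\gamma\colon\omega_1\to\gamma$ enumerate, in increasing order, a cofinal subset as in $(\mathrm A_\kappa)$. Fix an injection $j\colon\kappa\to2^\omega$, and define $\sigma_\gamma\in2^{\omega_1}$ by
$$\sigma_\gamma(\omega\xi+n)\ :=\ j\big(h_\gamma(\xi)\big)(n).$$
The $\sigma_\gamma$ are distinct, and $\sigma_\gamma|\alpha$ is determined by the range of $h_\gamma|\alpha$.

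Suppose the $\sigma_\gamma$ are covered by $\aleph_1$ separated sets. Then for some $\alpha$ and some stationary $\Sigma'\subseteq\Sigma$, the set $\{\sigma_\gamma:\gamma\in\Sigma'\}$ is $\alpha$-separated. For $\gamma\in\Sigma'$ the range of $h_\gamma|\alpha$ equals $a_\nu$ for some $\nu<\gamma$. By Fodor's lemma, two elements of $\Sigma'$ have the same $\nu$, a contradiction.
\end{proof}

\noindent
These two lemmas yield:

\begin{prop}\label{prop:star}
Each of the following implies $(\ast)$: $\fc=2^{\aleph_1}$; $\fc\geq\aleph_3$; $\fc=\aleph_2$ and $\omega_2$ is not Mahlo in $L$.
\end{prop}

\section{A Functional Equation}\label{sec:fe}

\noindent
For $r,u>0$ put
$$\varphi_r(u)\ :=\ \begin{cases}1/(u+r)&\text{in the algebraic case,}\\ \ex^{ru}&\text{in the exponential case.}\end{cases}$$
This function of $(r,u)$ is definable in $\cR$ without parameters. For fixed $u>0$, the derivative $\varphi_r'(u)$ is a strictly increasing function of $r$. {\it In this section all variables are real unless stated otherwise.}

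\begin{lemma}\label{lem:one}
Let $r_1,\dots,r_n>0$ be distinct, and let $W\subseteq\R^>\times\R$ be a box. For each $i$, let $g_i$ be analytic on an open interval containing $v+\varphi_{r_i}(u)$ for all $(u,v)\in W$. If
\begin{equation}\label{eq:abel}
\sum_{i=1}^n g_i\big(v+\varphi_{r_i}(u)\big)\ =\ au+bv+c\qquad\text{on $W$}
\end{equation}
for some constants $a$, $b$, $c$, then each $g_i$ is constant.
\end{lemma}
\begin{proof}
We first show that each $g_i$ extends to an entire function. Fix $u_0$ in the first factor of $W$. Put $h_i(v):=g_i''\big(v+\varphi_{r_i}(u_0)\big)$ and $D:=d/dv$. Differentiating \eqref{eq:abel} twice in $v$ and $k$ times in $u$, and then setting $u=u_0$, gives
$$\sum_{i=1}^n P_{ki}(D)\,h_i\ =\ 0\qquad(k=0,\dots,n-1).$$
Here $P_{ki}\in\R[D]$ has degree $\leq k$, and its coefficient of $D^k$ is $\varphi_{r_i}'(u_0)^k$. The coefficient of $D^{n(n-1)/2}$ in $\Delta:=\det(P_{ki})$ is therefore a nonzero Vandermonde determinant. By Cramer's rule $\Delta(D)h_i=0$, so $h_i$ is an exponential polynomial. Thus $g_i$ extends to an entire function, and \eqref{eq:abel} holds for all complex $u$, $v$ at which the $\varphi_{r_i}$ are finite.

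In the algebraic case, fix $v$ and let $u\to-r_i$ in $\mathbb C$. All terms of \eqref{eq:abel} other than the $i$th stay bounded. So $g_i$ is bounded near $\infty$, and hence constant.

In the exponential case, differentiating \eqref{eq:abel} in $u$ gives
$$\sum_{j=1}^n r_j\,\ex^{r_ju}\,g_j'(v+\ex^{r_ju})\ =\ a.$$
Letting $u\to-\infty$ shows $a=0$. Suppose some $g_i$ is not constant, and take such $i$ with $r_i$ minimal. Dividing by $\ex^{r_iu}$ and letting $u\to-\infty$ again gives $g_i'(v)=0$ for all $v$, a contradiction.
\end{proof}

\noindent
We need a version with several pairs $(u,v)$. Let $S$ be a finite set partitioned into nonempty classes $S_1,\dots,S_m$, and let $r_\sigma>0$ ($\sigma\in S$) be distinct. Define
\begin{equation}\label{eq:pi}
\pi\colon(\R^>\times\R)^m\to\R^S,\qquad \pi(u_1,v_1,\dots,u_m,v_m)_\sigma\ :=\ v_j+\varphi_{r_\sigma}(u_j)\quad(\sigma\in S_j).
\end{equation}
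Call a function on a box in $\R^S$ {\it split\/} if it is a finite sum of analytic functions, each depending on at most one coordinate from each class.

\begin{lemma}\label{lem:split}
Let $\Phi$ be split on a box $U\subseteq\R^S$, and let $W\subseteq(\R^>\times\R)^m$ be a box with $\pi(W)\subseteq U$. If $\Phi\circ\pi$ is affine on $W$, then $\Phi$ is constant.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $Y'$ be the tuple of coordinates indexed by $S_1\cup\dots\cup S_{m-1}$, and let $\pi'$, $W'$ be the corresponding parts of $\pi$, $W$. Grouping the summands of $\Phi$, write
$$\Phi\ =\ \sum_{\sigma\in S_m}\Phi_\sigma(Y',Y_\sigma),$$
where each $\Phi_\sigma$ is split. For fixed $Y'\in\pi'(W')$, Lemma~\ref{lem:one} shows that $\Phi_\sigma(Y',\,\cdot\,)$ is constant. So for fixed $Y_\sigma$, the split function $\partial\Phi_\sigma/\partial Y_\sigma$ of $Y'$ vanishes on $\pi'(W')$. By the inductive hypothesis it vanishes identically. Thus $\Phi$ depends only on $Y'$. It is split as a function of $Y'$, and its composition with $\pi'$ is affine on $W'$. The inductive hypothesis now shows that $\Phi$ is constant.
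\end{proof}

\section{Constructing the Field}\label{sec:field}

\subsection*{A tree of parameters}
We begin by choosing approximations to the parameters of our curves.

\begin{lemma}\label{lem:tree}
There are a strictly increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of levels and elements $u_t,v_t\in M_{\alpha+1}$, for $t\in2^\alpha$, such that $u_t\approx_{\R}1$ and:
\begin{enumerate}
\item[\rm(i)] the elements $u_t$, $v_t$ with $t\in2^\alpha$ are jointly independent over $M_\alpha$;
\item[\rm(ii)] $(u_t,v_t)\approx_{M_{\xi+1}}(u_{t|\xi},v_{t|\xi})$ for $t\in2^\alpha$ and $\xi<\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_0$ be any level, and take unions at limit stages. Suppose we have $M_\alpha$, and the $u_s$, $v_s$ for all $s$ of length $<\alpha$. Lemma~\ref{lem:limit} gives a level $E\supseteq M_\alpha$ that contains, for every $t\in2^\alpha$, a pair $(u_t^0,v_t^0)$ satisfying (ii). For $\alpha=0$ we take the pair $(1,1)$. There are at most $\fc$ such $t$. So we can obtain the $u_t$, $v_t$ by adding to the $u_t^0$, $v_t^0$ distinct members of the family that Lemma~\ref{lem:many} provides for $E$. Let $M_{\alpha+1}$ be the larger level in that lemma.
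\end{proof}

\noindent
Note that $M=\bigcup_\alpha M_\alpha$. For $\sigma\in2^{\omega_1}$ the sequences $(u_{\sigma|\alpha})$ and $(v_{\sigma|\alpha})$ are Cauchy. Their limits $u_\sigma,v_\sigma\in\widehat M$ satisfy $(u_\sigma,v_\sigma)\approx_{M_{\alpha+1}}(u_{\sigma|\alpha},v_{\sigma|\alpha})$ for all $\alpha$.

\subsection*{The field $K$}
{\it From now on $\cB\subseteq2^{\omega_1}$ is a set of cardinality $\leq\fc$, and $\sigma$ ranges over $\cB$.} Choose $\Q$-linearly independent positive real numbers $r_\sigma$, and put
$$y_\sigma\ :=\ v_\sigma+\varphi_{r_\sigma}(u_\sigma),\qquad y_{\sigma,\alpha}\ :=\ v_{\sigma|\alpha}+\varphi_{r_\sigma}(u_{\sigma|\alpha})\ \in\ M_{\alpha+1}.$$
By continuity, $y_\sigma\approx_{M_{\alpha+1}}y_{\sigma,\alpha}$. Define
$$K\ :=\ \dcl\big(M\cup\{y_\sigma:\sigma\in\cB\}\big).$$
Then $M\preceq K\preceq\widehat M$. By Lemma~\ref{lem:compl}, $M$ is dense in $K$ and $K$ is $\eta_1$. In particular, every short subset of $K$ is bounded.

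\begin{lemma}\label{lem:ind}
If $s\subseteq\cB$ is finite and $\alpha$-separated, then $(y_{\sigma,\alpha})_{\sigma\in s}$ is independent over $M_\alpha$. The family $(y_\sigma)_{\sigma\in\cB}$ is independent over $M$.
\end{lemma}
\begin{proof}
Over $M_\alpha$, the pair $(u_{\sigma|\alpha},y_{\sigma,\alpha})$ is interdefinable with $(u_{\sigma|\alpha},v_{\sigma|\alpha})$. So the first claim follows from Lemma~\ref{lem:tree}(i). By Lemma~\ref{lem:generic}, $(y_\sigma)_{\sigma\in s}$ is then also independent over $M_\alpha$. Each finite $s$ is $\alpha$-separated for all large $\alpha$, which gives the second claim.
\end{proof}

\noindent
The next proposition is the only place where the choice of $\cB$ matters.

\begin{prop}\label{prop:long}
Suppose $\cB$ is not a union of $\aleph_1$ separated sets. Then $K$ is not the union of an increasing chain of bounded elementary substructures.
\end{prop}
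\begin{proof}
Suppose we have such a chain. For each $\xi$ choose a member $N_\xi$ containing the surreal number $\xi$. The countable ordinals are cofinal in $K$, so no member of the chain contains all the $N_\xi$. Hence each member is contained in some $N_\xi$. Thus $\cB$ is the union of the sets
$$\cB_\xi\ :=\ \{\sigma:\ r_\sigma,y_\sigma\in N_\xi\}.$$
Fix $\xi$, and take $\alpha$ such that $N_\xi$ is bounded by an element of $M_\alpha$. Then no nonzero $z\in N_\xi$ satisfies $z\approx_{M_\alpha}0$. We claim that each $t\in2^\alpha$ has at most two extensions in $\cB_\xi$. This makes $\cB_\xi$ a union of two separated sets, contradicting the hypothesis on $\cB$.

Suppose $\sigma_1,\sigma_2,\sigma_3\in\cB_\xi$ are distinct extensions of $t$. Put $y_i:=y_{\sigma_i}$ and $\bar y_i:=y_{\sigma_i,\alpha}$, and let $C_0:=\dcl(r_{\sigma_1},r_{\sigma_2},r_{\sigma_3})\subseteq N_\xi\cap\R$. The three elements $\bar y_i$ lie in $\dcl(C_0\cup\{u_t,v_t\})$, so they are dependent over $C_0$. Take $k$ minimal such that $\bar y_1,\dots,\bar y_k$ are dependent over $C_0$. Then $\bar y_k=g(\bar y_1,\dots,\bar y_{k-1})$ for some $C_0$-definable $g$, and Lemma~\ref{lem:generic} gives
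$$z\ :=\ y_k-g(y_1,\dots,y_{k-1})\ \approx_{M_{\alpha+1}}\ 0.$$
But $z\in N_\xi$, and $z\neq0$ by Lemma~\ref{lem:ind}. This contradiction proves the claim.
\end{proof}

\section{Short Subgroups}\label{sec:groups}

\noindent
For finite $\alpha$-separated $s\subseteq\cB$, put $y_s:=(y_\sigma)_{\sigma\in s}$ and
$$K_{\alpha,s}\ :=\ \dcl\big(M_\alpha\cup\{y_\sigma:\sigma\in s\}\big).$$
Let $G_\alpha$ be the additive group generated by all these $K_{\alpha,s}$, and let $P_\alpha$ be the multiplicative group generated by their positive elements. An $\alpha$-separated set is $\beta$-separated for $\beta\geq\alpha$, so $G_\alpha$ and $P_\alpha$ increase with $\alpha$. Each element of $K$ lies in some $K_{\alpha,s}$. Hence
\begin{equation}\label{eq:unions}
K\ =\ \bigcup_\alpha G_\alpha,\qquad K^>\ =\ \bigcup_\alpha P_\alpha.
\end{equation}

\subsection*{Standard parts of sums and products}
{\it In this subsection we fix $\alpha$ and put $C:=M_\alpha$, $E:=M_{\alpha+1}$.} We form $R_E$ inside $K$ and write $\bar y_\sigma:=y_{\sigma,\alpha}=\st(y_\sigma)$. By Lemmas~\ref{lem:generic} and~\ref{lem:ind}, each $K_{\alpha,s}$ is contained in $R_E$, with $\st\big(g(y_s)\big)=g(\bar y_s)$ for $C$-definable $g$. So $G_\alpha$ and $P_\alpha$ are contained in $R_E$.

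For finite $S\subseteq\cB$, put $S|\alpha:=\{\sigma|\alpha:\sigma\in S\}$, and let $p_S$ be the tuple $(u_t,v_t)_{t\in S|\alpha}$. This tuple is independent over $C$.

\begin{prop}\label{prop:inj}
Let $S\subseteq\cB$ be finite, and let $\ell$ be a linear form with real coefficients in the coordinates of $p_S$.
\begin{enumerate}
\item[\rm(i)] If $z\in G_\alpha$ and $\st(z)=\ell(p_S)$, then $z=0$.
\item[\rm(ii)] If $z\in P_\alpha$ and $\st(z)=1$, then $z=1$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) After enlarging $S$, write $z=\sum_i g_i(c,y_{s_i})$. Here the $s_i\subseteq S$ are $\alpha$-separated, the $g_i$ are definable over $\R$, and $c$ is a tuple from $C$, which we may take independent over $\R$. Choose open sets $U_i$ definable in $\cR$, with complements of lower dimension, such that $g_i$ is analytic on $U_i$. The tuple $(c,\bar y_{s_i})$ is independent over $\R$, so it lies in the extension of $U_i$ to $E$.

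Partition $S$ into the fibers of $\sigma\mapsto\sigma|\alpha$, and define $\pi$ by \eqref{eq:pi}. Then $\pi(p_S)=\bar y_S$. Put $\Phi(c,Y):=\sum_i g_i(c,Y_{s_i})$. Each $s_i$ meets each class at most once, so by Lemma~\ref{lem:split} the following holds in $\cR$:
\begin{quote}
for all $c'$ and $p$, if $\big(c',\pi(p)_{s_i}\big)\in U_i$ for all $i$, and $\Phi\big(c',\pi(\,\cdot\,)\big)=\ell$ near $p$, then $\Phi(c',\,\cdot\,)$ is constant near $\pi(p)$.
\end{quote}
This is a first-order statement with real parameters, so it holds in $E$.

By assumption $\Phi\big(c,\pi(p_S)\big)=\st(z)=\ell(p_S)$. Since $p_S$ is independent over $C$, the equality $\Phi\big(c,\pi(\,\cdot\,)\big)=\ell$ holds near $p_S$. Hence $\Phi(c,\,\cdot\,)$ is constant on a box around $\bar y_S$ with corners in $E$. It follows that $\ell$ is constant near $p_S$, so $\ell=0$. As $E\preceq K$, the function $\Phi(c,\,\cdot\,)$ is also constant on the extension of this box to $K$, which contains $y_S$. Therefore
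$$z\ =\ \Phi(c,y_S)\ =\ \Phi(c,\bar y_S)\ =\ \ell(p_S)\ =\ 0.$$

(ii) In the same way write $z=\Phi(c,y_S)$, where now $\Phi(c,Y):=\prod_i g_i(c,Y_{s_i})$ and each $g_i(c,y_{s_i})$ is positive. By Lemma~\ref{lem:generic} also $g_i(c,\bar y_{s_i})>0$, so we may shrink $U_i$ to make $g_i$ positive on it. Lemma~\ref{lem:split}, applied to $\sum_i\log g_i$, shows that the displayed statement holds in $\cR$ for this $\Phi$, with the constant $1$ in place of $\ell$. That statement does not mention the logarithm, so it transfers to $E$ in both cases. As before we get $z=\Phi(c,\bar y_S)=1$.
\end{proof}

\subsection*{Proof of Theorem B}
Work in the algebraic case, and let $\cB$ witness $(\ast)$. By Proposition~\ref{prop:inj}, the standard part map to $M_{\alpha+1}$ is injective on $G_\alpha$ and on $P_\alpha$. So these groups are short, and $(K,+)$ and $(K^>,\,\cdot\,)$ are moderate by \eqref{eq:unions}.

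Suppose $K$ were an increasing union of short subfields. These are bounded, and hence so are their real closures in $K$. The real closures are elementary substructures, which contradicts Proposition~\ref{prop:long}.\qed

\section{Short Exponential Subfields}\label{sec:exp}

\noindent
{\it In this section we are in the exponential case.} Let $K_\alpha$ be the smallest real closed subfield of $K$ that contains $G_\alpha$ and is closed under $\exp$ and $\log$. We shall prove that $K_\alpha$ is short.

{\it Until Proposition~\ref{prop:short} we fix $\alpha$ and a finite set $S\subseteq\cB$, and keep the notations $C$, $E$, $R_E$, $\bar y_\sigma$ from Section~\ref{sec:groups}.} Spaces and predimensions are taken over $C$. We put $n:=|S|$ and $m:=\big|S|\alpha\big|$, and let $\sigma$ range over $S$ and $t$ over $S|\alpha$.

\subsection*{Predimensions in $E$}
Put $w_\sigma:=r_\sigma u_{\sigma|\alpha}$, so that $\bar y_\sigma=v_{\sigma|\alpha}+\ex^{w_\sigma}$. Consider the spaces
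$$\bar Y\ :=\ C+\sum_\sigma\Q\bar y_\sigma,\qquad H\ :=\ \bar Y+\sum_\sigma\Q w_\sigma+\sum_t\Q v_t.$$
The space $H$ has small predimension, which reflects the dependence among the $\bar y_\sigma$. The point of the next lemma is that any single step from $\bar Y$ into $H$ nevertheless raises the predimension.

\begin{lemma}\label{lem:H}
We have $\delta(\bar Y)=n$, and $\delta(\bar Y+\Q h)=n+1$ for all $h\in H\setminus\bar Y$. Moreover, $\delta(Z\cap H)\leq\delta(Z)$ for every space $Z\subseteq E$.
\end{lemma}
\begin{proof}
We first check that the $2n+m$ elements $\bar y_\sigma$, $w_\sigma$, $v_t$ are $\Q$-linearly independent modulo $C$. Suppose
$$c+\sum_\sigma q_\sigma\bar y_\sigma\ =\ \sum_\sigma q'_\sigma w_\sigma+\sum_t q''_tv_t,$$
with $c\in C$ and rational coefficients. The right side is a real linear form in $p_S$. So $c+\sum q_\sigma y_\sigma=0$ by Proposition~\ref{prop:inj}(i), and $c$ and all $q_\sigma$ vanish by Lemma~\ref{lem:ind}. The linear form then vanishes at $p_S$, so it is zero. Thus all $q''_t$ vanish, and so do all $q'_\sigma$, because the $r_\sigma$ are $\Q$-linearly independent.

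We have $d(H)=2m$, so $\td(H)\geq2n+3m$ by Proposition~\ref{prop:delta}(ii). On the other hand, $\ex^{w_\sigma}=\bar y_\sigma-v_{\sigma|\alpha}$, so $C(H,\ex^H)$ is algebraic over the field generated over $C$ by the $2n+3m$ elements
$$\bar y_\sigma,\quad \ex^{\bar y_\sigma},\quad u_t,\quad v_t,\quad \ex^{v_t}.$$
These elements are therefore algebraically independent over $C$. It follows that $\delta(\bar Y)=n$ and $\delta(H)=2m=d(H)$. For any space $Z\subseteq E$ we now have $\delta(Z+H)\geq d(Z+H)\geq\delta(H)$, and Proposition~\ref{prop:delta}(i) gives $\delta(Z\cap H)\leq\delta(Z)$.

Finally, let $h\in H\setminus\bar Y$. We may assume $h=\sum k_\sigma w_\sigma+\sum l_tv_t$, with integers $k_\sigma$, $l_t$ not all zero. Let $F$ be the field generated over $C$ by the $\bar y_\sigma$ and $\ex^{\bar y_\sigma}$. It is enough to show that $h$ and $\ex^h$ are algebraically independent over $F$. They are rational functions over $F$ in the algebraically independent elements $u_t$, $v_t$, $\ex^{v_t}$:
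$$h\ =\ \sum_t\Big(\sum_{\sigma|\alpha=t}k_\sigma r_\sigma\Big)u_t+\sum_t l_tv_t,\qquad
\ex^h\ =\ \prod_\sigma(\bar y_\sigma-v_{\sigma|\alpha})^{k_\sigma}\prod_t(\ex^{v_t})^{l_t}.$$
Suppose some $k_\sigma\neq0$. Then $h$ involves $u_{\sigma|\alpha}$, while $\ex^h$ is nonconstant and involves no $u_t$. Suppose instead that all $k_\sigma$ are zero. Then $h$ is a nonzero linear form in the $v_t$, and $\ex^h$ is a nontrivial monomial in the $\ex^{v_t}$. In both cases $h$ and $\ex^h$ are algebraically independent over $F$.
\end{proof}

\subsection*{Good spaces}
For a space $X\subseteq R_E$ put $\bar X:=\st(X)$, a space in $E$. Call $X$ {\it good\/} if it contains all $y_\sigma$ ($\sigma\in S$) and
$$\delta(X)\leq n,\qquad \text{$\st$ is injective on $X$},\qquad \bar X\cap H=\bar Y.$$

\begin{lemma}\label{lem:good field}
If $X$ is good, then $\delta(\bar X)=n$, and the real closure of $C(X,\ex^X)$ in $K$ is contained in $R_E$.
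\end{lemma}
\begin{proof}
The map $\st$ sends the ring $C[X,\ex^X]\subseteq R_E$ onto $C[\bar X,\ex^{\bar X}]$, so $\td(\bar X)\leq\td(X)$. Also $\bar X/C$ and $X/C$ have the same dimension. By Lemma~\ref{lem:H},
$$n\ =\ \delta(\bar X\cap H)\ \leq\ \delta(\bar X)\ \leq\ \delta(X)\ \leq\ n.$$
Hence $\delta(\bar X)=n$ and $\td(\bar X)=\td(X)$. A surjective $C$-algebra morphism between domains of the same finite transcendence degree over $C$ is injective. So every nonzero element of $C[X,\ex^X]$ is a unit of $R_E$, and $C(X,\ex^X)\subseteq R_E$. Now apply Lemma~\ref{lem:rc}.
\end{proof}

\begin{lemma}\label{lem:base}
Let $s_1,\dots,s_k$ be $\alpha$-separated with union $S$, and let $z_i\in K_{\alpha,s_i}$ for $i=1,\dots,k$, where $k\geq1$. Then some good space contains $z_1,\dots,z_k$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:delta}(iii) gives spaces $X_i\subseteq K_{\alpha,s_i}$ that contain $z_i$ and the $y_\sigma$ with $\sigma\in s_i$, and have $\delta(X_i)=|s_i|$. We show that $X:=X_1+\cdots+X_k$ is good.

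Put $X':=X_1+\cdots+X_{i-1}$ and $s':=s_1\cup\dots\cup s_{i-1}$, and assume inductively that $\delta(X')\leq|s'|$. The space $X'\cap X_i$ contains the $y_\sigma$ with $\sigma\in s'\cap s_i$. So $\delta(X'\cap X_i)\geq|s'\cap s_i|$, by Lemma~\ref{lem:ind} and Proposition~\ref{prop:delta}(ii). Part (i) of that proposition then gives $\delta(X'+X_i)\leq|s'\cup s_i|$. Thus $\delta(X)\leq n$.

Since $X\subseteq G_\alpha$, the map $\st$ is injective on $X$ by Proposition~\ref{prop:inj}(i). Suppose $x\in X$ and $\st(x)\in H$. Then there is a $y\in C+\sum\Q y_\sigma$ such that $\st(x-y)$ is a real linear form in $p_S$. The same proposition gives $x=y$, so $\st(x)\in\bar Y$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $X$ be good, and let $L$ be the real closure of $C(X,\ex^X)$ in $K$. If $z\in K$, and $z\in L$ or $\ex^z\in L$, then $X+\Q z$ is good.
\end{lemma}
\begin{proof}
We may assume $z\notin X$. Put $Z:=X+\Q z$. By Lemma~\ref{lem:good field} the field $L$ lies in $R_E$, so $\st$ is injective on $L$. If $\ex^z\in L$, then $\ex^z$ is a positive unit of $R_E$. So $z\in R_E$ in both cases. Passing from $X$ to $Z$ raises $\td$ by at most one, so $\delta(Z)\leq\delta(X)\leq n$.

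Suppose $\st(z)=\st(x)$ with $x\in X$. Then either $z-x$ is an element of $L$ with standard part $0$, or $\ex^{z-x}$ is an element of $L$ with standard part $1$. Either way $z=x$, a contradiction. Thus $\st(z)\notin\bar X$, and $\st$ is injective on $Z$.

One of $\st(z)$ and $\ex^{\st(z)}$ lies in $\st(L)$, and so is algebraic over $C(\bar X,\ex^{\bar X})$. Hence $\delta(\bar Z)\leq\delta(\bar X)=n$. The space $\bar Z\cap H$ contains $\bar X\cap H=\bar Y$ with codimension at most one. If the codimension were one, Lemma~\ref{lem:H} would give
$$n+1\ =\ \delta(\bar Z\cap H)\ \leq\ \delta(\bar Z)\ \leq\ n.$$
So $\bar Z\cap H=\bar Y$.
\end{proof}

\begin{prop}\label{prop:short}
The field $K_\alpha$ is short.
\end{prop}
\begin{proof}
Let $z\in K_\alpha$. There is a finite sequence $z_1,\dots,z_l=z$ in $K$ of the following kind. Its first $k\geq1$ terms lie in fields $K_{\alpha,s_1},\dots,K_{\alpha,s_k}$. Each later term is algebraic over the field generated by the earlier terms, or is the exponential or logarithm of an earlier term.

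Take $S:=s_1\cup\dots\cup s_k$. By Lemma~\ref{lem:base} and repeated use of Lemma~\ref{lem:step}, some good space contains $z$. So $z\in R_E$. Thus the field $K_\alpha$ is contained in $R_E$, and $\st$ embeds it into the short field $E=M_{\alpha+1}$.
\end{proof}

\subsection*{Proof of Theorem A}
Let $\cB$ witness $(\ast)$. We noted (i) when defining $K$. The fields $K_\alpha$ contain $\R$ and increase with $\alpha$. Their union is $K$ by \eqref{eq:unions}, and they are short by Proposition~\ref{prop:short}. This gives (ii).

An embedding $K\to M$ of ordered exponential fields would be elementary, by model completeness. The preimages of the $M_\alpha$ would then be short, hence bounded, elementary substructures with union $K$. This contradicts Proposition~\ref{prop:long}, and proves (iii).\qed

\begin{remark}
Theorem~A has no analogue once the restricted analytic functions are added to the language. In a model of the theory of $\R_{\mathrm{an},\exp}$, a real closed subfield closed under these functions, $\exp$, and $\log$ is already an elementary substructure \cite{DMM}.
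\end{remark}

\subsection*{Proofs of the corollaries}
By Theorem~A, $(\ast)$ refutes (U). The last assertion of Corollary~\ref{cor:indep} then follows from Proposition~\ref{prop:star}.

Now assume CH, and let $N$ be as in the hypothesis of (U). Moderate ordered sets have cardinality $\leq\fc$ \cite[Corollary~1.9]{AP}, so $N=\{a_\xi:\xi<\omega_1\}$. By (E3) it suffices to show that each $\dcl\big(\R\cup\{a_\xi:\xi<\alpha\}\big)$ is short. This structure is a countable union of sets $\{g(c,a):c\in\R^k\}$, where $g$ is definable without parameters and $a$ is a finite tuple. All types over $\R_{\exp}$ are definable \cite{MS}, so the linear preorder on $\R^k$ given by $g(c,a)\leq g(c',a)$ is Borel. A Borel linear preorder has no strictly monotone sequence of length $\omega_1$ \cite{HMS}. So each of these sets is short, and hence so is their union. This completes the proof of Corollary~\ref{cor:indep}.

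We turn to Corollary~\ref{cor:second}. By (E2), the ordered field underlying the $K$ of Theorem~A is isomorphic over $\R$ to $\No(\omega_1)$. Transporting the exponential function of $K$ gives (i). For the $K$ of Theorem~B, both $(K,+)$ and $(K^>,\,\cdot\,)$ are isomorphic to their counterparts in $\No(\omega_1)$, by (E1). Transporting the multiplication of $K$ along the additive isomorphism gives (ii). Under CH, every model of $T$ on the ordered set $\No(\omega_1)$ is saturated of cardinality $\aleph_1$, by o-minimality. Any two such models are isomorphic, so both conclusions fail.\qed

\medskip\noindent
We do not know whether $(\ast)$ can be replaced by the mere failure of CH. Lemma~\ref{lem:ladder} does not settle this, because $(\mathrm A_{\omega_2})$ can fail, relative to large cardinals \cite{Mi}.

\begin{question}
Is (U) consistent with $\fc=\aleph_2<2^{\aleph_1}$?
\end{question}

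\end{document}
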